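# Asymptotics of the derivative NLS soliton gas without local parametrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Wang derived the large-$x$ and long-time asymptotics of the elliptic soliton gas of the Gerdjikov–Ivanov equation using Bessel and Airy parametrices. We give one short proof for all their regimes, with no local parametrix and no small-norm theory. At a soft edge the problem splits into three scalar equations, each a contraction with constant $1/\sqrt2$. The error as $x\to-\infty$ becomes exponentially small. In two long-time sectors the stated error $O(t^{-1})$ is false in general, and we prove the sharp bound $O(t^{-1/2})$.

## 1. Known results and what is new

Theorems 1.1–1.3 of [WW] describe the gas $u(x,t)$ as follows.

- It decays exponentially as $x\to+\infty$, and as $t\to\infty$ with $x/t>\xi_{\rm vac}$.
- As $x\to-\infty$ it is a one-phase wave up to $O(|x|^{-1})$.
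- In the other long-time sectors it is a one-, two- or three-phase wave up to $O(t^{-1})$.

Theirs is the only proof I know. It follows the steepest descent scheme of [GGJM], which remains the standard one [MP]. It constructs a quotient of a curve of genus $2n+1$, Bessel parametrices at eight fixed endpoints and Airy parametrices at the moving ones. It then applies $L^2$ small-norm theory.

That proof is conditional. It assumes a $g$-function with strict sign inequalities [WW, §§4.2, 5.1, 5.4], and it tacitly continues the density to the deformed contours. I keep these two assumptions (Definition 1). I do not need its assumptions on theta denominators and divisors.

Several ideas used below are known.

- Square-root endpoints need no parametrix [KMVV]. For NLS, [BGO] obtains an exponentially small large-$x$ error with such a density.
- An a priori estimate can replace a parametrix [P]. In [P] that estimate is an input.
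- Nilpotent jumps give nonsingular kernels [IIKS], and Schwarz symmetry gives vanishing lemmas [Z].

The following points are new.

1. At a soft edge, both the a priori bound and the rate $t^{-1}$ follow from the integral $\int_0^\infty \eta^{-1/4}(1+\eta)^{-1}d\eta=\pi\sqrt2$. This step was suggested by Boyd's Stieltjes representation of Bessel functions [B].
2. At a real stationary point, the maximum principle replaces the parabolic cylinder parametrix.
3. Such points lie on the contour in the sectors $1_s$ and $2$ of [WW], whose error analysis omits them. They make the error of order $t^{-1/2}$.

The proof of Theorem 1 quotes only classical facts about theta functions and Cauchy integrals. Nothing from [WW] is used.

## 2. Statement

Write $\varphi^*(\lambda)=\overline{\varphi(\bar\lambda)}$, $e_1=(1,0)$ and
$$
U(k)=\begin{pmatrix}1&k\\0&1\end{pmatrix},\quad L(k)=\begin{pmatrix}1&0\\k&1\end{pmatrix},\quad S(k)=\begin{pmatrix}0&1/k\\-k&0\end{pmatrix}.
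$$

### The gas

The foci $E_1,E_2$ lie on a vertical line in the first quadrant, with $E_2$ above $E_1$. On $[E_1,E_2]$ the density is $\varrho=f(z)\sqrt{(z-E_1)(z-E_2)}$, where $f$ is holomorphic and nonzero near the segment.

In [WW], $u=2i\lim_{z\to\infty} z\,m_{12}$. The matrix $m$ tends to $I$ at infinity and has the jump $L(-\varrho e^{2i(xz^2+2tz^4)})$ on $[E_1,E_2]$. Its other jumps are determined by $m=\sigma_2m^*\sigma_2$ and $m(z)=\sigma_3m(-z)\sigma_3$.

Put $\lambda=z^2$, $A_j=E_j^2$ and $x\lambda+2t\lambda^2=T\vartheta(\lambda)$. Here either $T=t$ and $\vartheta=\xi\lambda+2\lambda^2$, or $t=0$, $T=|x|$ and $\vartheta=\pm\lambda$. Let $\Lambda$ be the image of the segment, running from $A_1$ to $A_2$. Its mirror image $\bar\Lambda$ runs from $\bar A_2$ to $\bar A_1$.

By parity, the row $\psi=(m_{11},m_{12}/z)\,e^{-iT\vartheta\sigma_3}$ is a locally bounded function of $\lambda$. It satisfies
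$$
\psi_+=\psi_-L(-a)\ \text{ on }\Lambda,\qquad \psi_+=\psi_-U(b)\ \text{ on }\bar\Lambda,\qquad \psi e^{iT\vartheta\sigma_3}\to e_1, \tag{1}
$$
where $a=z\varrho$ and $b=a^*/\lambda$. Also $u=2i\lim\lambda\psi_2e^{-iT\vartheta}$. This substitution is all the genus reduction we need.

Note that $a=r_+=-r_-$, where $r$ is $\sqrt{(\lambda-A_1)(\lambda-A_2)}$ times a holomorphic factor with the same zeros as $f$.

By (1), $\psi_1\psi_1^*+\lambda\psi_2\psi_2^*$ has no jumps. Liouville's theorem gives
$$
|\psi_1|^2+\lambda|\psi_2|^2=1\qquad(\lambda>0). \tag{2}
$$
The same argument shows that the homogeneous problem has only the zero solution. The Plemelj formula turns (1) into equations with continuous kernels for $\psi_2|_\Lambda$ and $\psi_1|_{\bar\Lambda}$. By the Fredholm alternative, $\psi$ exists and is unique.

### Sign charts

By Cauchy's theorem, $u$ does not change if $\Lambda$ is deformed, with fixed ends, through simple arcs in a part of the upper half-plane where $f(\sqrt\lambda)$ is holomorphic. Let $\mathcal C$ be such an arc, and move the cut of $r$ to it.

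We also allow $\mathcal C$ to be pressed onto one segment $J\subset(0,\infty)$ across which $f(\sqrt\lambda)$ continues. We may assume that $J$ is traversed from left to right, since reversing the orientation only changes the signs of $a$ and $b$. The endpoints of $J$ are called *contacts*. Put $d=1+ab$, so that $d\ge1$ on $J$.

**Definition 1.** A *chart* consists of such an arc $\mathcal C$, finitely many disjoint closed subarcs of $\overline{\mathcal C\setminus J}$ on which $f\ne0$ (the *bands*), and a real polynomial $P$.

The bands and their mirror images form a set $\Sigma$ of disjoint arcs $\Sigma_0,\dots,\Sigma_g$, where $\Sigma_j$ runs from $p_j$ to $q_j$. Let $R^2=\prod(\lambda-p_j)(\lambda-q_j)$, with $R\sim\lambda^{g+1}$ cut along $\Sigma$. We require:

1. $P/R=\vartheta'+O(\lambda^{-2})$, and $h=\operatorname{Im}\int P\,d\lambda/R$ is single-valued and vanishes on $\Sigma\cup\mathbb R$.
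2. $h<0$ on both sides of each band and just above $J$. On the rest of $\mathcal C$ (the *gaps*), $h>0$.
3. $P\neq0$ at those endpoints of $\Sigma$ that are among the $A_j,\bar A_j$ (*hard edges*). $P$ has simple zeros at the other endpoints (*soft edges*) and at the contacts.

Note that $h(\bar\lambda)=-h(\lambda)$.

### The wave

Join $q_{j-1}$ to $p_j$ by an arc $\gamma_j$ avoiding $J$, so that $\Sigma_0,\gamma_1,\dots,\gamma_g,\Sigma_g$ form one simple arc, the *chain*. Let $\omega$ be the vector of holomorphic differentials of the curve of $R$, normalized by $2\int_{\gamma_j}\omega_k=\delta_{jk}$.

Put $\mathcal A=\int_{q_g}^\lambda\omega$ off the chain, and $\mathcal A_\infty=\mathcal A(\infty)$. Let $\Theta$ be the Riemann theta function whose period matrix has $j$-th column $(\mathcal A_--\mathcal A_+)|_{\gamma_j}$.

Set $c=a$ on the bands and $c=1/b$ on their mirror images. Choose $\arg c$ continuous along each $\Sigma_j$. This is possible because $ab>0$ where a band ends on $J$. Define
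$$
V=\begin{cases}\log c+2iT\vartheta&\text{on }\Sigma,\\ \log d&\text{on }J,\\ -2\pi i\Delta_j&\text{on }\gamma_j,\end{cases}\qquad
\Delta=\frac1{\pi i}\int_{\Sigma\cup J}V\omega_+ ,\qquad \log G_\infty=\frac1{2\pi i}\int\frac{V\lambda^g\,d\lambda}{R_+},
$$
where the last integral is over the chain and $J$. The wave is
$$
\mathcal U=\frac12\sum_j(p_j-q_j)\cdot\frac{\Theta(0)\,\Theta(2\mathcal A_\infty-\Delta)}{\Theta(\Delta)\,\Theta(2\mathcal A_\infty)}\;G_\infty^2 . \tag{3}
$$
If $\Theta(2\mathcal A_\infty)=0$, read $\frac12\sum(p_j-q_j)/\Theta(2\mathcal A_\infty)$ as the limit at infinity of $\lambda(\alpha-\alpha^{-1})/\Theta(\mathcal A+\mathcal A_\infty)$, with $\alpha$ as in Section 3. If there are no bands and no $J$, put $R=1$ and $\mathcal U=0$.

**Theorem 1.** *For every chart, $\Theta(\Delta)\ne0$, and there is $\delta>0$ such that as $T\to\infty$*
$$
u-\mathcal U=\begin{cases}O(e^{-\delta T})&\text{if there are no soft edges and no contacts},\\ O(T^{-1})&\text{if there are no contacts},\\ O(T^{-1/2})&\text{in all cases}.\end{cases}
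$$
*The bounds are uniform when a chart of fixed type varies continuously over a compact set of $\xi$.*

Below, $\lesssim$ and $\asymp$ hide constants independent of $T$. They can be chosen locally uniformly in the chart, which gives the last sentence of the theorem.

## 3. The finite-gap matrix

We use the following classical fact; see [DKMVZ, §4], [BT, §2] and [F]. Let $\alpha=\prod\big((\lambda-q_j)/(\lambda-p_j)\big)^{1/4}$, with $\alpha(\infty)=1$. If $\Theta(\Delta)\ne0$, then
$$
N=\frac{\Theta(0)}{\Theta(\Delta)}\begin{pmatrix}\dfrac{\alpha+\alpha^{-1}}2\dfrac{\Theta(\mathcal A-\mathcal A_\infty+\Delta)}{\Theta(\mathcal A-\mathcal A_\infty)}&\dfrac{\alpha-\alpha^{-1}}{2i}\dfrac{\Theta(\mathcal A+\mathcal A_\infty-\Delta)}{\Theta(\mathcal A+\mathcal A_\infty)}\\[3mm]-\dfrac{\alpha-\alpha^{-1}}{2i}\dfrac{\Theta(\mathcal A+\mathcal A_\infty+\Delta)}{\Theta(\mathcal A+\mathcal A_\infty)}&\dfrac{\alpha+\alpha^{-1}}{2}\dfrac{\Theta(\mathcal A-\mathcal A_\infty-\Delta)}{\Theta(\mathcal A-\mathcal A_\infty)}\end{pmatrix}
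$$
is holomorphic off the chain, with at most inverse fourth-root singularities at the edges. It has $N(\infty)=I$ and $\det N=1$. Its jumps are $S(1)$ on $\Sigma$ and $e^{2\pi i\Delta_j\sigma_3}$ on $\gamma_j$. If $\Theta(\Delta)=0$, Riemann's vanishing theorem gives a nonzero row $n=O(1/\lambda)$ with these jumps and singularities.

Define
$$
\log G=iT\vartheta-\frac{R(\lambda)}{2\pi i}\int\frac{V(\lambda')\,d\lambda'}{R_+(\lambda')(\lambda'-\lambda)},\qquad B=G_\infty^{\sigma_3}NG^{-\sigma_3}. \tag{4}
$$
By the Plemelj formula, $G_+G_-=1/c$ on $\Sigma$. The ratio $G_+/G_-$ equals $1/d$ on $J$ and $e^{2\pi i\Delta_j}$ on $\gamma_j$. The choice of $\Delta$ makes the first $g$ moments of $V/R_+$ vanish, so $Ge^{-iT\vartheta}\to G_\infty$. Hence $B$ is holomorphic off $\Sigma\cup J$, and
$$
B_+=B_-S(c)\ \text{ on }\Sigma,\qquad B_+=B_-d^{\sigma_3}\ \text{ on }J,\qquad Be^{iT\vartheta\sigma_3}\to I. \tag{5}
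$$
Moreover $2i\lim\lambda B_{12}e^{-iT\vartheta}=\mathcal U$. For the empty chart, take $B=e^{-iT\vartheta\sigma_3}$.

**Lemma 2.** *We have $\Theta(\Delta)\ne0$. Away from the edges, the columns of $B$ satisfy*
$$
|B_1|\lesssim e^{Th},\qquad |B_2|\lesssim e^{-Th}.
$$
*Near a soft edge $\beta$, both bounds acquire the factor $|\lambda-\beta|^{-1/4}$. Near a hard edge only one does, $B_2$ at $A_j$ and $B_1$ at $\bar A_j$, and the exponent is $-1/2$.*

*Proof.* Let $\Phi=\int_{q_g}^\lambda P\,d\lambda/R$ off the chain, so that $\operatorname{Im}\Phi=h$. The constants $\ell_j=(\Phi_++\Phi_-)|_{\Sigma_j}$, $\Omega_j=(\Phi_+-\Phi_-)|_{\gamma_j}$ and $(\Phi-\vartheta)(\infty)$ are real.

Put $F=Ge^{-iT\Phi}$. Comparing jumps, $F$ is given by the formula for $G$ with $\vartheta$ deleted, with $\log c+iT\ell_j$ in place of $\log c$, and with $\Delta-T\Omega/2\pi$ in place of $\Delta$.

Choose the branch of $\log c$ on each $\Sigma_j$ so as to reduce $T\ell_j$ modulo $2\pi$. Then $F$, and $\Delta$ modulo $\mathbb Z^g$, stay in compact families. The endpoint behaviour of Cauchy integrals [M] gives $|F|\asymp1$ except at hard edges. There $|F|\asymp|\lambda-A_j|^{-1/4}$ or $|F|\asymp|\lambda-\bar A_j|^{1/4}$. At a contact the discontinuities of $V$ are real, so they contribute only an imaginary power of the local coordinate.

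The bounds therefore follow from (4) once we know that $\inf_T|\Theta(\Delta)|>0$. Suppose that $\Theta(\Delta)\to0$ along a sequence of values of $T$, possibly constant. Consider
$$
H=GG^*=FF^*e^{iT(\Phi-\Phi^*)}.
$$
It satisfies $|H|\asymp1$, and it is positive for large real $\lambda$. Since $\Phi-\Phi^*$ is real and locally constant, $H$ and $\Delta \bmod \mathbb Z^g$ converge along a subsequence.

We have $H_+H_-=1/\lambda$ on $\Sigma$, and $H$ has no jump on $J$. On $\gamma_j$ and $\bar\gamma_j$ it has the same multipliers as $N_{11}N_{11}^*$. These relations pass to the limit. For the limiting $H$, and the row $n$ given by Riemann's theorem, the function
$$
H^{-1}n_1n_1^*+\lambda Hn_2n_2^*
$$
therefore has no jumps. Its singularities are removable and it is $O(1/\lambda)$, so it vanishes. For large $\lambda>0$ both terms are nonnegative. Hence $n=0$, a contradiction.

For fixed $T$ this argument applies to any branches of $\log c$. Different branches give the same $B$, by (5) and Liouville's theorem. ∎

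## 4. Proof of Theorem 1

### Step 1. Comparison

Open thin lenses along the bands and $J$, symmetrically about $\mathbb R$. Their upper boundaries lie in $\{h<0\}$, except where they end at a soft edge or a contact. At a hard edge $A_j$ we have $\Phi-\Phi(A_j)\sim\text{const}\,(\lambda-A_j)^{1/2}$, so $h<0$ all around $A_j$ off the band. There we let the lens boundary pass *around* the edge.

Define $\tilde\psi$ to be

- $\psi U(1/r)$ in the lenses of the bands, and $\psi L(-\lambda/r^*)$ in their mirror images;
- $\psi U(b/d)$ in the lens above $J$, and $\psi L(-a/d)$ in the lens below it;
- $\psi$ elsewhere.

The jump of $\psi$ on $J$ is $U(-b)L(-a)$. The identities
$$
L(-a)=U(-\tfrac1a)S(a)U(-\tfrac1a),\qquad U(b)=L(\tfrac1b)S(\tfrac1b)L(\tfrac1b),
$$
$$
U(-b)L(-a)=L(-\tfrac ad)\,d^{\sigma_3}\,U(-\tfrac bd)
$$
show that $\tilde\psi$ has the jumps (5) on $\Sigma\cup J$.

Thus the row $Z=\tilde\psi B^{-1}$ jumps only on the contour $\Gamma$ formed by the gaps, their mirror images and the lens boundaries. At a hard edge, $Z$ has an isolated singularity of order at most $1/2$ by Lemma 2, so the singularity is removable. At a soft edge $Z=O(|\lambda-\beta|^{-1/4})$, and elsewhere $Z$ is locally bounded. With $W=Z_+-Z_-$, Cauchy's formula gives
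$$
Z=e_1+\frac1{2\pi i}\int_\Gamma\frac{W(\lambda')\,d\lambda'}{\lambda'-\lambda},\qquad u-\mathcal U=-\frac1\pi\int_\Gamma W_2\,d\lambda. \tag{6}
$$

Let $\mathbf b$ be the small column of $B$, namely $B_1$ where $h<0$ and $B_2$ where $h>0$. On $\Gamma$ the jump of $\tilde\psi$ is of type $U$ where $h<0$ and of type $L$ where $h>0$. Hence, for every column $\mathbf p$,
$$
W\mathbf p=k\,(Z\mathbf b)\det(\mathbf b,\mathbf p), \tag{7}
$$
where $k$ is bounded and independent of $T$. In particular $W\mathbf b=0$, so $Z\mathbf b$ does not jump on $\Gamma$.

We shall estimate each part of $\Gamma$ in terms of the finite number
$$
M=1+\int_\Gamma|W|\,|d\lambda|.
$$

### Step 2. Away from soft edges and contacts

Near such a point of $\Gamma$, write $\mathbf b=e^{\pm iT\Phi}\mathbf n$ with a local branch of $\Phi$. By Lemma 2, $\mathbf n$ is holomorphic and bounded in a disc of fixed radius. Since $W(\lambda')\mathbf n(\lambda')=0$ in that disc,
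$$
|W(\lambda')\mathbf n(\lambda)|\lesssim|W(\lambda')|\,|\lambda'-\lambda|\qquad\text{for all }\lambda'\in\Gamma .
$$
Now (6) gives $|Z\mathbf n|\lesssim M$, and (7) gives $|W|\lesssim Me^{-2T|h|}\le Me^{-\delta T}$.

This step already suffices for the large-$x$ theorem.

### Step 3. A soft edge $\beta$

**Local form.** Multiplying $\tilde\psi$ and $B$ on the right by the same matrix does not change $Z$. If $\beta$ is in the lower half-plane, multiply by $S(1)$. This turns $U(b)$ into $L(-b)$ and replaces $\Phi$ by $-\Phi$, so it suffices to treat the upper half-plane. Orient $\mathcal C$ from the band to the gap, and multiply by $a^{-\sigma_3/2}$. We may then assume $a=1$ near $\beta$.

Define $s$ by $s^3=-2i(\Phi-\Phi(\beta))$, with $\operatorname{Re}s>0$ off the band. Then $s^2$ is a conformal coordinate, the band is $s^2<0$, and $\lambda(s)$ is even. Choose the gap and the two lens boundaries near $\beta$ to be the image of the star
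$$
Y=\{s:\ 0<s^3<\epsilon\},
$$
with its three rays oriented outwards.

Continue $B_2$ in $s$ from $|\arg s|<\pi/2$. By (5) it becomes $B_1$ for $\arg s>\pi/2$, and $-B_1$ for $\arg s<-\pi/2$. By Lemma 2 the continuation equals
$$
s^{-1/2}e^{-Ts^3/2}\,\mathbf v(s),
$$
where $\mathbf v$ is holomorphic and uniformly bounded in a fixed disc about $0$. The identity $\det B=1$ becomes
$$
\det(\mathbf v(-s),\mathbf v(s))=is. \tag{8}
$$
Since $\mathbf v(-s)-\mathbf v(s)=O(s)$, this also gives $|\mathbf v|\gtrsim1$.

Put $y=Z\mathbf v$ on $Y$. The jumps of $\tilde\psi$ on the three outward rays are $L(-1)$, $U(1)$ and $U(1)$. So on all of $Y$, (7) reads
$$
W\mathbf p=s^{-1}e^{-Ts^3}y(s)\det(\mathbf v(s),\mathbf p). \tag{9}
$$
In particular $|W|\,|d\lambda|\asymp e^{-Ts^3}|y|\,|ds|$.

**A scalar equation.** Multiply the first formula in (6) by $\mathbf v(s)$ and insert (9). The integral over $Y$ has the kernel
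$$
\frac{\det(\mathbf v(\sigma),\mathbf v(s))}{\lambda(\sigma)-\lambda(s)}\cdot\frac1\sigma\frac{d\lambda}{d\sigma}=\frac{-i}{s+\sigma}+(\text{holomorphic and uniformly bounded}).
$$
Indeed, the pole at $\sigma=s$ cancels, and (8) gives the residue at $\sigma=-s$. Therefore
$$
y(s)=\rho(s)-\frac1{2\pi}\int_Y\frac{e^{-T\sigma^3}y(\sigma)}{s+\sigma}\,d\sigma . \tag{10}
$$
Here $\rho$ collects $e_1\mathbf v$, the holomorphic part of the kernel, and the integral over the rest of $\Gamma$. It is holomorphic and $O(M)$ in a fixed disc about $0$. By the inequality in Step 2, it is also $O(M)$ on the rest of $Y$.

**Splitting.** Put $\eta=s^3$. Every function on $Y$ can be written uniquely as
$$
y=y_0(\eta)+s\,y_1(\eta)+s^2y_2(\eta),\qquad y_j(\eta)=\frac13\sum_{s^3=\eta}s^{-j}y(s),
$$
and $\int_Yy\,ds=\int_0^\epsilon y_2\,d\eta$. The Taylor series of $\rho$ shows that $\rho_j=O(M)$. Since
$$
\frac1{s+\sigma}=\frac{\sigma^2-s\sigma+s^2}{s^3+\sigma^3},
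$$
equation (10) splits into three:
$$
y_j(\eta)=\rho_j(\eta)-\frac{(-1)^j}{2\pi}\int_0^\epsilon\frac{e^{-T\eta'}y_j(\eta')}{\eta+\eta'}\,d\eta',\qquad j=0,1,2. \tag{11}
$$

**Contraction.** Let $w(\eta)=\max\{1,(T\eta)^{-1/4}\}$ and $\|y_j\|=\sup|y_j|/w$.

These norms are finite. On the rays $\arg s=0,\,2\pi/3,\,-2\pi/3$ we have $y=s^2\eta^{-1/2}e^{T\eta/2}\chi$, with $\chi=\psi_2,\ -\psi_{1-},\ \psi_{1+}$ respectively. By (1), these three functions continue holomorphically near $\beta$ and their sum is zero. So for fixed $T$ we get $y_1=O(\eta^{-1/6})$ and $y_0,y_2=O(\eta^{1/6})$.

Now $e^{-T\eta}w(\eta)\le(T\eta)^{-1/4}$, and
$$
\frac1{2\pi}\int_0^\infty\frac{(T\eta')^{-1/4}}{\eta+\eta'}\,d\eta'=\frac{(T\eta)^{-1/4}}{\sqrt2}\le\frac{w(\eta)}{\sqrt2}.
$$
Thus (11) gives $\|y_j\|\le O(M)+\|y_j\|/\sqrt2$. Hence $|y_j|\lesssim Mw$.

**Consequences.** First, since $\frac14+\frac23<1$,
$$
\int_Y|W|\,|d\lambda|\lesssim M\int_0^\infty e^{-T\eta}w(\eta)\,\eta^{-2/3}d\eta\lesssim MT^{-1/3}.
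$$
Second, by (9), $W_2\,d\lambda=e^{-Ts^3}y\varphi\,ds$ with $\varphi$ holomorphic and uniformly bounded. Splitting $\varphi$ in the same way gives
$$
\int_YW_2\,d\lambda=\int_0^\epsilon e^{-T\eta}\,(y_0\varphi_2+y_1\varphi_1+y_2\varphi_0)\,d\eta=O(M/T). \tag{12}
$$

### Step 4. A contact $\mu$

Since $P$ has a simple zero at $\mu$, the set $\{h=0\}$ cuts a small disc $D$ about $\mu$ into four quadrants. One of the two dividing lines is $\mathbb R$. Let $\Gamma$ leave $\mu$ nontangentially to these lines, so that $|h|\gtrsim|\lambda-\mu|^2$ on $\Gamma\cap D$.

The undeformed solution of (1) is holomorphic in $D$, and by (2) it is $O(1)$ on $D\cap\mathbb R$. In each sector of $D$, $\tilde\psi$ is this solution times an invertible matrix that is holomorphic in $D$ and independent of $T$.

Fix a quadrant. In it, $\chi=Z\mathbf b$ is an entry of $\tilde\psi$ and has no jumps. So $\chi$ continues holomorphically to $D$, and $|\chi|\le C$ on $D\cap\mathbb R$.

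Let $\tilde h$ be the harmonic continuation of $|h|$ from this quadrant. It equals $-|h|$ in the adjacent quadrants. On the upper or lower half-disc containing our quadrant,
$$
|\chi|\,e^{T\tilde h}\lesssim|Z|.
$$
In the quadrant itself this is the bound on $\mathbf b$. In the other one it holds because $|\chi|\lesssim|ZB|\lesssim|Z|e^{T|h|}$.

Extend $\max\{|\chi|e^{T\tilde h}-C,\,0\}$ by zero to the other half-disc. The result is subharmonic in $D$. Its area integral is $\lesssim\iint_D|Z|\lesssim M$, by (6). The mean value inequality then gives $|\chi|\lesssim Me^{-T|h|}$ in the quadrant near $\mu$. By (7),
$$
|W|\lesssim Me^{-\delta T|\lambda-\mu|^2}. \tag{13}
$$
So a contact contributes $O(MT^{-1/2})$ to $\int|W|\,|d\lambda|$.

### Step 5. Conclusion

Steps 2–4 give $M\le1+O(MT^{-1/3})$, so $M\le2$ for large $T$. In the second formula of (6), each soft edge then contributes $O(T^{-1})$ by (12). Each contact contributes $O(T^{-1/2})$ by (13). The rest of $\Gamma$ contributes $O(e^{-\delta T})$. ∎

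## 5. The theorems of Wang and Wang

Both $\Delta$ and $\log G_\infty$ are affine in $T$, so (3) has the form of the leading terms in [WW]. The constants have been derived afresh, because some of the printed ones need correcting. For example, the formula for $F_\infty$ in [WW, §4.2] uses the moment that must vanish instead of the next one.

**Decay.** If $\vartheta=\lambda$, or if $\xi>\xi_{\rm vac}=-4\min_\Lambda\operatorname{Re}\lambda$, then $\operatorname{Im}\vartheta>0$ on $\Lambda$. The empty chart gives $u=O(e^{-\delta T})$.

**The limit $x\to-\infty$.** Let $R$ be cut along $\Lambda\cup\bar\Lambda$. Put $P_0=\lambda^2-\operatorname{Re}(A_1+A_2)\lambda+\tau$, where the real number $\tau$ is fixed by $\int_{\bar A_1}^{A_1}P_0\,d\lambda/R=0$ along a symmetric path. The period around $\Lambda$ is real, by symmetry and because there is no residue at infinity. So $h_0=\operatorname{Im}\int_{A_2}^\lambda P_0\,d\lambda/R$ is single-valued, and $|h_0|$ is subharmonic in $\mathbb C$.

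The argument in [WW, §4.2] presupposes a lens around $\Lambda$ on whose closure $f$ is holomorphic and nonzero, and on whose two sides $h_0>0$. Such a lens yields a chart, as follows.

By the minimum principle, $h_0>0$ in the upper half-plane outside the lens. The zero set of $h_0$ in the open upper half-plane is therefore a finite graph in the closed lens. It has no cycle, by the maximum principle, and only $A_1,A_2$ can be leaves. So it is a single arc $\mathcal C$ from $A_1$ to $A_2$, and $P_0(A_j)\ne0$.

Move the cut to $\mathcal C$. Then $h_0>0$ on the rest of the upper half-plane. Hence $P=-P_0$, with the single band $\mathcal C$, is a chart without soft edges or contacts. Theorem 1 gives
$$
u(x,0)=2i(\operatorname{Im}E_2-\operatorname{Im}E_1)\,\frac{\Theta(0)\,\Theta(2\mathcal A_\infty-\Delta(x))}{\Theta(\Delta(x))\,\Theta(2\mathcal A_\infty)}\,F_\infty^2\,e^{2ig_\infty x}+O(e^{-\delta|x|}),
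$$
where $g_\infty=\lim\big(\int_{A_2}^\lambda P_0\,d\lambda/R-\lambda\big)$ and $F_\infty^2=-\operatorname{Re}E_1\cdot G_\infty^2|_{T=0}$. This is Theorem 1.1 of [WW], with an exponentially small error.

The same argument applies if $P_0$ has no real zero and $f$ is holomorphic and nonzero in the first quadrant. In that case no branch of the zero set can leave $\mathbb R$.

**Long times.** Conditions 1–3 of Definition 1 are the normalization, Boutroux, sign and soft-edge conditions assumed in [WW, §§5.1, 5.2, 5.4]. For the charts in their Figures 5.1 and 5.2, Theorem 1 gives the following.

| Sector of [WW] | Genus | Soft edges | Contacts | Error |
|---|---|---|---|---|
| leftmost, both cases | 1 | 0 | 0 | $O(e^{-\delta t})$ |
| $\xi_-<\xi<\xi_+$, degenerate case | 1 | 0 | 2 | $O(t^{-1/2})$ |
| $\xi_+<\xi<\xi_0$, degenerate case | 2 | 2 | 2 | $O(t^{-1/2})$ |
| genus three, both cases | 3 | 4 | 0 | $O(t^{-1})$ |

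This proves their Theorems 1.2 and 1.3, except for the rate $O(t^{-1})$ in the two middle rows. We now show that this rate is false in general.

## 6. Sharpness and the hypotheses

This section is not used in the proof above.

At a contact $\mu$, put $2\pi\nu_\mu=\log(1+ab)$ if a gap ends there, and $2\pi\nu_\mu=\log(1+1/(ab))$ if a band ends there.

**Proposition 3.** *Suppose that $f\ne0$ at the two contacts and that the two numbers $\nu_\mu$ differ. Then no almost periodic function of $T$ approximates $u$ with error $o(T^{-1/2})$.*

The leading terms of [WW] are almost periodic along rays. The numbers $\nu_\mu$ can be made different by multiplying $f$ by $e^{kz}$ with real $k$, which does not change the chart.

*Proof.* By the proof of Lemma 2, $Be^{iT\Phi\sigma_3}$ is a continuous function of finitely many phases $e^{iT\cdot\rm const}$ on the closure of their orbit. So $\mathcal U$ is almost periodic. An almost periodic function that tends to zero vanishes. It therefore suffices to show that $u-\mathcal U\ne o(T^{-1/2})$.

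The jumps of $B$ around $\mu$, frozen at $\mu$, multiply to $e^{\pm2\pi\nu_\mu\sigma_3}$. By (4), with $\nu=\pm\nu_\mu$ and a local holomorphic branch of $\Phi$,
$$
B=(\mathcal G+o(1))\big((\lambda-\mu)^{i\nu}e^{-iT(\Phi-\Phi(\mu))}\big)^{\sigma_3}\Pi\qquad(\lambda\to\mu),
$$
uniformly in $T$. Here $\mathcal G$ is almost periodic in $T$ with $\det\mathcal G=1$. The matrix $\Pi$ is constant in each quadrant and independent of $T$.

Put $\zeta=\sqrt T(\lambda-\mu)$ and $\mathcal G_T=\mathcal G\,T^{-i\nu\sigma_3/2}$. By Step 4 and Montel's theorem, $\mathcal G_T$ and $W$ converge along subsequences, and (13) dominates $W$. By (6), $Z\mathcal G_T$ then converges to a row solution of a problem independent of $T$.

After merging rays that lie in the same quadrant, this is the parabolic cylinder problem. It has four alternating triangular jumps satisfying the cyclic relation with exponent $\nu$. Its matrix solution is bounded and equals $I+\Psi_1/\zeta+O(\zeta^{-2})$. The matrix $\Psi_1$ is off-diagonal, and the product of its two entries is a nonzero multiple of $\nu$ [FIKN, Ch. 1].

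By Liouville's theorem, the limiting row is $\lim e_1\mathcal G_T$ times this matrix. Comparing coefficients of $1/\zeta$ in (6) gives
$$
T^{1/2}(u-\mathcal U)=\sum_\mu\big(k_\mu\,\mathcal G_{11}^2\,T^{-i\nu}+k'_\mu\,\mathcal G_{12}^2\,T^{i\nu}\big)+o(1),
$$
with nonzero constants $k_\mu,k_\mu'$.

Take the mean square of the sum with respect to $dT/T$. The four exponents are distinct, so the cross terms have mean zero, as one sees by approximating $\mathcal G$ by trigonometric polynomials. The diagonal terms have positive total mean, because $\mathcal G$ is bounded and $\det\mathcal G=1$. So the sum does not tend to zero. ∎

**The phase diagram.** As in [WW], the existence of a long-time chart for a given $\xi\le\xi_{\rm vac}$ is a hypothesis. I do not prove their phase diagram, and part of it cannot hold.

For any chart, $h-\operatorname{Im}\vartheta$ is superharmonic in the upper half-plane and vanishes on $\mathbb R$ and at infinity. It is therefore nonnegative. If $A_1$ is an edge, then $h(A_1)=0$, and so
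$$
\xi\le-4\operatorname{Re}A_1<-4\operatorname{Re}A_2=\xi_{\rm vac}.
$$
Thus the genus-three chart assumed in [WW] cannot persist up to $\xi_{\rm vac}$. Theorem 1 also covers charts in which $A_1$ is the end of a gap, as it must be on this last interval.
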